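\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Order Selection Prophet Inequalities on Binary Matroids:\\
From a Single Item to Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the matroid prophet inequality with order selection, a gambler inspects items with independent random values in an order of her choice. She accepts or rejects each item immediately, and the accepted items must be independent in a given matroid. For a single item, the achievable fraction of the offline optimum is now known to be about $0.745$. For richer matroids, even the forests of a graph, the published guarantees are much closer to $1-\frac1e$.

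We carry the single-item guarantees of Peng and Tang (FOCS 2022) over to all binary matroids, which include the graphic, cographic and regular ones. For arbitrary independent values we obtain their ratio $0.725$. In large markets, where each value is nonzero with small probability, we obtain the Hill--Kertz constant $0.745$, which is optimal. Hence, in large markets, no binary matroid is harder than a single item with i.i.d.\ values. The order and all thresholds are fixed before any value is seen. Both results follow from a new sharp inequality between the expected ranks of two random sets of vectors.
\end{abstract}

\section{Introduction}

A prophet inequality compares a gambler, who sees independent values one at a time and decides irrevocably, with a prophet who sees them all. When one item may be kept and the order is adversarial, the optimal competitive ratio is $\frac12$~\cite{KS78,SC84}. Kleinberg and Weinberg~\cite{KW12} proved that the ratio is still $\frac12$ when the accepted items may form any independent set of a matroid. In adversarial order, then, a matroid is no harder than a single item.

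This paper asks whether the same is true when the gambler chooses the order. That is the position of a seller who approaches buyers with take-it-or-leave-it prices~\cite{CHMS10,Yan11}. The question brings together three lines of work.

\paragraph{One Item, I.I.D.\ Values.}
The optimal ratio is the Hill--Kertz constant $\Gamma_\star\approx0.7454$ \cite{HK82,Ker86,CFHOV21}, defined by
\begin{equation}\label{eq:star}
\int_0^1\frac{\dd y}{y(1-\ln y)+1/\Gamma_\star-1}=1 .
\end{equation}
It is an upper bound for order selection as well. Liu et al.~\cite{LPPSS21} showed that it can be approached for non-identical values if each is nonzero with small probability.

\paragraph{One Item, Order Selection.}
Peng and Tang~\cite{PT22} gave each item an independent random arrival time and obtained the ratio
\begin{equation}\label{eq:zero}
\Gamma_0=\frac{\ln\alpha+1}{\ln\alpha+1-\alpha}\approx0.7251,
\quad\text{where}\quad
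\int_\alpha^1\frac{(\ln\alpha+1)\dd y}{(\ln\alpha+1)(y-y\ln y)-\alpha}+\frac1{\ln\alpha}=0
\end{equation}
and $\alpha\approx0.211$. The ratio was raised to $0.7258$ by Bubna and Chiplunkar~\cite{BC23}, and recently to $0.74500001$ by Peng and Tang~\cite{PT26}.

\paragraph{Matroids.}
Yan~\cite{Yan11} obtained $1-\frac1e\approx0.632$ with order selection, and Ehsani et al.~\cite{EHKS18} obtained the same ratio in random order. Esfandiari and Hajiaghayi~\cite{EH26} recently went beyond $1-\frac1e$ in random order, reaching $0.6767$ for i.i.d.\ values. We are aware of no better published guarantee for graphic matroids.

\subsection{Our Contributions}

We study binary matroids: the items are vectors over $\mathbb F_2$, and the accepted vectors must be linearly independent. Selecting a forest of a graph is the standard example.

\paragraph{Previous Approaches.}
The $1-\frac1e$ bound of~\cite{Yan11} holds against the ex-ante relaxation, and against that benchmark it is tight even for one item. Single-item analyses do better because the prophet, too, wastes a high value when another one is present. In~\cite{PT22} this waste is computed from the product formula for the distribution of the maximum, and the arrival times come out in closed form. A matroid has no such formula. An edge of a graph can be blocked by a parallel edge, by a triangle or by a giant component, and each edge faces its own mixture of these risks.

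\paragraph{Our Perspective: A Rank Inequality.}
We keep the algorithm of~\cite{PT22} and split its analysis into a local part and a global part. Locally, each item chooses its arrival time using only its own value distribution and its probability of being blocked at each moment. A fixed point makes these choices consistent. Globally, we show that the value lost by blocked items is paid for by the items that block them. This is a static inequality about two random subsets of the matroid (Lemma~\ref{lem:main}), with no values or arrival order in it. We prove it by contracting a suitable subspace in a minimal counterexample.

\paragraph{Our Results.}
On every binary matroid, a fixed order with fixed thresholds achieves the following ratios, up to an arbitrarily small loss.
\begin{itemize}
\item $\Gamma_0\approx0.725$ for arbitrary independent values (Theorem~\ref{thm:general}). This exceeds what any algorithm can guarantee in random order even for one item, which is at most $0.7235$~\cite{GMS23}.
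\item $(1-\delta)\Gamma_\star$ if every value is nonzero with probability at most $\delta$ (Theorem~\ref{thm:small}). The constant $\Gamma_\star$ is optimal.
\end{itemize}
Two questions are not settled here. We do not reach $\Gamma_\star$ for arbitrary distributions, where for a single item the bound of~\cite{PT26} is better than ours. We also do not prove the rank inequality for non-binary matroids. It is the only step that needs the assumption.

\subsection{Related Work}

Prophet inequalities translate into revenue guarantees for sequential posted prices~\cite{CHMS10}. Beyhaghi et al.~\cite{BGLPS21} improved the ex-ante bounds for uniform and partition matroids. Abdi et al.~\cite{ABHHMS26} recently showed that general matroids are as easy as rank one in the secretary and single-sample models.

We borrow several ideas. The arrival time algorithm, and the function $\Phi$ that produces $\Gamma_0$ in Section~\ref{sec:ratio}, are from~\cite{PT22}. Splitting welfare into revenue and utility is standard~\cite{KW12}. Letting each item respond to its own curve of winning probabilities is in the spirit of smoothness arguments for auctions~\cite{ST13}. Fixed points were used for prophet inequalities by Correa and Cristi~\cite{CC23}, and the expected rank of a Poisson sample was studied by Dughmi, Roughgarden and Yan~\cite{DRY11}.

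\section{Preliminaries}\label{sec:prelim}

Each item $i\in[n]$ is a vector in a finite-dimensional space over $\mathbb F_2$. Repeated and zero vectors are allowed. A set of items is \emph{feasible} if it is linearly independent. The values $v_1,\dots,v_n\ge0$ are independent, with known distributions and finite means. The benchmark is
\[
\opt=\E\Big[\max_{I\text{ feasible}}\ \sum_{i\in I}v_i\Big],
\]
which we assume is positive. We write $\alg$ for the total value that the algorithm accepts.

Given $\varepsilon>0$, choose a small unit $h$ and a large integer $K$ so that the rounded values $h\min(\lfloor v_i/h\rfloor,K)$ have benchmark at least $(1-\varepsilon)\opt+nh$. A threshold on a rounded value is also a threshold on the true value. After rescaling we may therefore assume that $v_i\in\{0,\dots,K\}$, and we can afford an additive loss of $n$. Let
\[
p_i(\tau)=\Prb[v_i>\tau].
\]
The algorithm is specified by numbers $f_i(\tau)\ge0$, for $\tau\in\{1,\dots,K-1\}$, with $\sum_\tau f_i(\tau)\le1$.

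\begin{tcolorbox}
\textbf{Independent Arrival Times $(\{f_i\})$.}
\begin{itemize}
\item Independently for each $i$, set $\tau_i=\tau$ with probability $f_i(\tau)$. With the remaining probability, discard $i$.
\item Inspect the items in decreasing order of $\tau_i$, breaking ties by index.
\item Accept $i$ if $v_i>\tau_i$ and the accepted set remains feasible.
\end{itemize}
\end{tcolorbox}

\paragraph{Remark.}
As in~\cite{PT22}, a common descending threshold serves as the clock, so $\tau_i$ is both the arrival time and the threshold of item $i$. Fixing the best outcome of $(\tau_1,\dots,\tau_n)$ gives a deterministic order and deterministic thresholds with the same guarantee.

\paragraph{Analysis.}
Throughout, $\Gamma\in[0.72,0.75]$. For $q\in[0,\Gamma]$, let $y(q)\in[0,1]$ be the solution of
\begin{equation}\label{eq:y}
q=\Gamma\,(1-y+y\ln y),
\end{equation}
and let $y(q)=0$ for $q>\Gamma$. Put
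\[
x(q)=1-y(q),\qquad \lambda(q)=-\ln y(q).
\]
The function $y$ is continuous, non-increasing and convex, with $y'=-1/(\Gamma\lambda)$ on $(0,\Gamma)$.

For $a\in[0,1]^n$, let $R(a)$ contain each item $i$ independently with probability $a_i$. Define
\[
\rho(a)=\E[\dim\spn R(a)],\qquad q_i(a)=\Prb[i\in\spn R(a)].
\]
The greedy algorithm for matroids shows that $\opt=\sum_{\tau=0}^{K-1}\rho(p(\tau))$. Our main lemma is the following, where $1-e^{-\mu}$ is taken coordinatewise.

\begin{lemma}[Rank inequality]\label{lem:main}
For every binary matroid, every $a\in[0,1]^n$ and every $\mu\in[0,\infty)^n$,
\[
\rho(1-e^{-\mu})\ \le\ \frac{\rho(a)}{\Gamma}+\sum_i\mu_i\,y(q_i(a)).
\]
\end{lemma}

For one nonzero vector, equality holds whenever $a<\Gamma$ and $\mu=\lambda(a)$. So $y$ cannot be lowered at any point. The lemma leads to our two theorems.

\begin{theorem}\label{thm:general}
For every binary matroid, all independent values and every $\varepsilon>0$, there are arrival time distributions with $\E[\alg]\ge(1-\varepsilon)\,\Gamma_0\cdot\opt$.
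\end{theorem}

\begin{theorem}\label{thm:small}
Let $\delta\in(0,1)$. If in addition $\Prb[v_i>0]\le\delta$ for all $i$, there are arrival time distributions with $\E[\alg]\ge(1-\varepsilon)(1-\delta)\,\Gamma_\star\cdot\opt$. For no $\delta$ can any algorithm guarantee a ratio above $\Gamma_\star$ on all such instances.
\end{theorem}

\section{Analysis}

The two theorems share one construction, with parameters
\[
(\Gamma,\theta)=(\Gamma_0,1)\ \text{ for Theorem~\ref{thm:general}},\qquad
(\Gamma,\theta)=(\Gamma_\star,1-\delta)\ \text{ for Theorem~\ref{thm:small}}.
\]
Section~\ref{sec:construction} defines $\{f_i\}$, and Section~\ref{sec:competitive} bounds the welfare. Section~\ref{sec:ratio} checks that each $f_i$ has total mass at most one. Section~\ref{sec:rank} proves the rank inequality.

\subsection{Construction of $\{f_i\}$}\label{sec:construction}

We first restate Lemma~\ref{lem:main} with probabilities in place of the intensities $\mu_i$. For $q,p\in[0,1]$, let $Z(q,p)=0$ if $p=0$ or $q\ge\Gamma$. Otherwise let
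\[
Z(q,p)=\begin{cases}
\dfrac{y(q)}{p}\ln\dfrac1{1-p}&\text{if }y(q)\le1-p,\\[2ex]
1-\dfrac{q}{\Gamma p}&\text{if }y(q)\ge1-p.
\end{cases}
\]
By~\eqref{eq:y} the two expressions agree when $y(q)=1-p$. The function $Z(\cdot,p)$ is continuous on $[0,1]$. Also define
\[
g(Y,p)=1-\Gamma+\Gamma Y\big(1-(1-p)\ln Y\big).
\]

\begin{lemma}\label{lem:Z}
The function $Z$ takes values in $[0,1]$ and has the following properties.
\begin{enumerate}
\item If $Z(q,p)>0$, then $1-q\ge g(Z(q,p),p)\ge1-\Gamma$.
\item For all $a,p\in[0,1]^n$, we have $\Gamma\rho(p)\le\rho(a)+\Gamma\sum_ip_i\,Z(q_i(a),p_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>0$ and $q<\Gamma$. Write $y,\lambda,Z$ for the values at $(q,p)$, and let $\Lambda=-\ln(1-p)$. Since $1-q/\Gamma=y(1+\lambda)$, the first statement amounts to
\begin{equation}\label{eq:Z}
y(1+\lambda)\ge Z\big(1-(1-p)\ln Z\big).
\end{equation}
Suppose $\lambda\le\Lambda$. Then $q/\Gamma\le1-y\le p$, so $Z\in[0,1]$. The left side of~\eqref{eq:Z} equals $1-p+pZ$, and~\eqref{eq:Z} follows from $Z(1-\ln Z)\le1$.

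Suppose $\lambda\ge\Lambda$, and put $\varrho=\Lambda/p$. Then $\varrho(1-p)\le1$, so $Z=\varrho y\in[0,1]$. Dividing~\eqref{eq:Z} by $y$ gives $1+\lambda\ge\varrho\big(1+(1-p)(\lambda-\ln\varrho)\big)$. This holds at $\lambda=\Lambda$ by the first case, and the left side grows at least as fast in $\lambda$ as the right side.

For the second statement, apply Lemma~\ref{lem:main} with $\mu_i=\min\{\lambda(q_i(a)),-\ln(1-p_i)\}$. If both terms are infinite, then $y(q_i(a))=0$ and we let $\mu_i\to\infty$. Since $\rho$ is $1$-Lipschitz in each coordinate,
\[
\rho(p)\le\frac{\rho(a)}\Gamma+\sum_i\Big(\mu_i\,y(q_i(a))+p_i-1+e^{-\mu_i}\Big).
\]
By~\eqref{eq:y}, the $i$-th summand equals $p_iZ(q_i(a),p_i)$.
\end{proof}

Call item $i$ \emph{active} if it is not discarded and $v_i>\tau_i$. We begin with a guess $a_i(\tau)$ for the probability that $i$ is active with $\tau_i\ge\tau$.

\begin{tcolorbox}
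\textbf{Construction of $\{f_i\}$.} Given $a(1),\dots,a(K-1)\in[0,1]^n$, write $q_i(\tau)=q_i(a(\tau))$.
\begin{itemize}
\item Let $Y_i(0)=0$ and $Y_i(\tau)=\max_{1\le\tau'\le\tau}Z(q_i(\tau'),p_i(\tau'))$.
\item Let $\displaystyle\nu_i(\tau)=\theta\Gamma\cdot\frac{Y_i(\tau)-Y_i(\tau-1)}{\max\{1-q_i(\tau),\,1-\Gamma\}}$.
\item Let $s_i(K)=1$ and $\displaystyle s_i(\tau)=\frac{s_i(\tau+1)}{1+\nu_i(\tau)p_i(\tau)}$.
\item Choose $a$ so that $a_i(\tau)=1-s_i(\tau)$ for all $i,\tau$, and set $f_i(\tau)=\nu_i(\tau)s_i(\tau)$.
\end{itemize}
\end{tcolorbox}

The map $a\mapsto1-s$ is a continuous map of a cube into itself. By Brouwer's theorem, the last step is possible.

If $\nu_i(\tau)>0$, then $Y_i(\tau)=Z(q_i(\tau),p_i(\tau))>0$. Lemma~\ref{lem:Z} then gives
\begin{equation}\label{eq:binding}
1-q_i(\tau)\ge g\big(Y_i(\tau),p_i(\tau)\big)\ge1-\Gamma .
\end{equation}
Hence, for all $i$ and $\tau$,
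\begin{equation}\label{eq:nu}
\nu_i(\tau)\,(1-q_i(\tau))=\theta\Gamma\,\big(Y_i(\tau)-Y_i(\tau-1)\big).
\end{equation}

\subsection{Competitive Analysis}\label{sec:competitive}

The following lemma, proved in the next subsection, says that the algorithm is well defined.

\begin{lemma}\label{lem:load}
In the setting of either theorem, $\sum_\tau f_i(\tau)\le1$ for every $i$.
\end{lemma}

Let $R_\tau$ be the set of active items with $\tau_i\ge\tau$. Since $f_i(\tau)p_i(\tau)=s_i(\tau+1)-s_i(\tau)$, item $i$ belongs to $R_\tau$ with probability $1-s_i(\tau)=a_i(\tau)$, independently of the other items. We split the value of an accepted item into its \emph{revenue} $\tau_i$ and its \emph{utility} $v_i-\tau_i$.

\begin{lemma}\label{lem:split}
The expected total revenue is $\sum_{\tau=1}^{K-1}\rho(a(\tau))$. The expected utility of item $i$ is at least $\theta\Gamma\sum_{\tau=1}^{K-1}p_i(\tau)Y_i(\tau)$.
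\end{lemma}

\begin{proof}
The accepted items with $\tau_i\ge\tau$ form a basis of $\spn R_\tau$. Summing over $\tau$ gives the revenue.

If $\tau_i=\tau$, then $i$ can be accepted whenever $i\notin\spn(R_\tau\setminus\{i\})$. This event is independent of $(\tau_i,v_i)$ and has probability $(1-q_i(\tau))/s_i(\tau)$. Also $\E[(v_i-\tau)_+]=\sum_{\tau'\ge\tau}p_i(\tau')$. So the expected utility is at least
\[
\sum_\tau\nu_i(\tau)(1-q_i(\tau))\sum_{\tau'\ge\tau}p_i(\tau')
\overset{\eqref{eq:nu}}{=}\theta\Gamma\sum_{\tau'}p_i(\tau')Y_i(\tau').\qedhere
\]
\end{proof}

We now use $Y_i(\tau)\ge Z(q_i(\tau),p_i(\tau))$ and $\theta\le1$, and apply the second statement of Lemma~\ref{lem:Z} at each $\tau$:
\[
\E[\alg]\ge\theta\sum_{\tau=1}^{K-1}\Big(\rho(a(\tau))+\Gamma\sum_ip_i(\tau)Z(q_i(\tau),p_i(\tau))\Big)
\ge\theta\Gamma\sum_{\tau=1}^{K-1}\rho(p(\tau))\ge\theta\Gamma\,(\opt-n).
\]
Together with the rounding of Section~\ref{sec:prelim}, this proves the guarantees in both theorems.

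For the upper bound in Theorem~\ref{thm:small}, take $n$ copies of one nonzero vector. There are i.i.d.\ instances whose optimal ratio tends to $\Gamma_\star$ as $n\to\infty$~\cite{HK82,Ker86}. Replace by zero every value outside the top $\delta$ quantile. This does not help the gambler, and the prophet keeps at least a $1-(1-\delta)^n$ fraction of the original benchmark.

\subsection{Calculation of $\Gamma$}\label{sec:ratio}

We prove Lemma~\ref{lem:load}. Fix an item and drop its index. Suppose that $\Phi$ is an increasing, concave, differentiable function on $[0,1]$, with $\Phi(0)=0$ and $\Phi(1)=1$, such that
\begin{equation}\label{eq:Phi}
\Phi'(Y)\,g(Y,p)\ge\theta\Gamma\,(1-p\,\Phi(Y))
\end{equation}
for all $Y\in(0,1]$ and all values $p=p(\tau)$. Let $T(\tau)=\sum_{\tau'\le\tau}f(\tau')/s(\tau+1)$. Then $T(0)=0$ and
\[
T(\tau)=\frac{\nu(\tau)+T(\tau-1)}{1+\nu(\tau)p(\tau)} .
\]
By~\eqref{eq:binding}, \eqref{eq:nu}, \eqref{eq:Phi} and concavity,
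\[
\nu(\tau)\big(1-p(\tau)\Phi(Y(\tau))\big)\le\Phi'(Y(\tau))\big(Y(\tau)-Y(\tau-1)\big)\le\Phi(Y(\tau))-\Phi(Y(\tau-1)).
\]
Induction on $\tau$ gives $T(\tau)\le\Phi(Y(\tau))$. In particular $\sum_\tau f(\tau)=T(K-1)\le1$. It remains to exhibit $\Phi$.

\subsubsection{Large Markets}

Let $\Phi(Y)=\int_0^Y\Gamma_\star/g(u,0)\dd u$. It is concave because $g(\cdot,0)$ is increasing, and $\Phi(1)=1$ by~\eqref{eq:star}. For $p\le\delta$ we have $g(Y,p)\ge(1-\delta)g(Y,0)$, which gives~\eqref{eq:Phi}.

\subsubsection{Arbitrary Distributions}

Now $\Gamma=\Gamma_0$ and $\theta=1$. Let $J(Y)=\Gamma Y/(1-\Gamma+\Gamma Y)$, which satisfies $J'(Y)g(Y,1)=\Gamma(1-J(Y))$. Define $\Phi$ by
\[
\Phi(0)=0,\qquad\Phi'(Y)=\max\big\{J'(Y),\ \Gamma/g(Y,0)\big\}.
\]
Both terms are decreasing, so $\Phi$ is concave. Condition~\eqref{eq:Phi} is affine in $p$. It holds at $p=0$ by definition, and at $p=1$ because $\Phi'\ge J'$ and $\Phi\ge J$.

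The maximum is attained by $J'$ exactly when $-(1-\Gamma)\ln Y\ge1-\Gamma+\Gamma Y$. By~\eqref{eq:zero}, this means $Y\le\alpha$. Using~\eqref{eq:zero} again,
\[
\Phi(1)=J(\alpha)+\int_\alpha^1\frac{\Gamma\dd u}{g(u,0)}=\Big(1+\frac1{\ln\alpha}\Big)-\frac1{\ln\alpha}=1 .
\]

\subsection{The Rank Inequality: Proof of Lemma~\ref{lem:main}}\label{sec:rank}

We use two classical facts about a random set whose elements are included independently.
\begin{itemize}
\item \emph{Harris' inequality}~\cite{Har60}. Two increasing events are nonnegatively correlated.
\item \emph{The IFRA inequality}~\cite{BP75}. If $\mathcal A$ is a decreasing event and $t\in(0,1]$, then
\begin{equation}\label{eq:ifra}
\Prb[R(1-e^{-t\mu})\in\mathcal A]\ge\Prb[R(1-e^{-\mu})\in\mathcal A]^{\,t}.
\end{equation}
Its short proof is recalled in Appendix~\ref{app:missing}.
\end{itemize}
We also need an inequality in three real variables, proved in Appendix~\ref{app:missing}.

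\begin{claim}\label{clm:scalar}
For $q\in(0,\Gamma)$ and $P>0$, define
\[
B(q,P,v)=v+(1-v)\,\Gamma\lambda(q)\,\frac{y(q)-y(q+P)}{P}+\frac{2x(q)}{1+q}\,(q-v)_+\,\frac{(q+P-\Gamma)_+}{P}.
\]
If $t\in(0,\Gamma)$ and $qt\le v<1$, then $B(q,t(1-q),v)\ge\Gamma\min\{1,\,x(q)/x(t)\}$.
\end{claim}

Let $V$ be the ambient space. Zero vectors contribute nothing to the lemma. Copies of one vector can be merged, by adding their $\mu_i$ and multiplying their $1-a_i$. A missing vector can be added with $a=\mu=0$. So we may assume that \emph{the items are exactly the nonzero vectors of $V$}. Write
\[
U=\spn R(a),\qquad\hat U=\spn R(1-e^{-\mu}),\qquad q_e=\Prb[e\in U],\qquad\hat q_e=\Prb[e\in\hat U].
\]
We show, by induction on $\dim V$, that
\[
D(a,\mu)=\E[\dim U]-\Gamma\,\E[\dim\hat U]+\Gamma\sum_e\mu_e\,y(q_e)
\]
is nonnegative. The case $\dim V=0$ is trivial.

\paragraph{Contraction.}
Let $W\ne\{0\}$ be a subspace. Apply the induction hypothesis to the images of the items in $V/W$. The image of $U$ has dimension $\dim U-\dim(U\cap W)$, and similarly for $\hat U$. Subtracting the resulting inequality from $D$ gives
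\begin{equation}\label{eq:contract}
D\ge\E[\dim(U\cap W)]-\Gamma\,\E[\dim(\hat U\cap W)]+\Gamma\sum_e\mu_e\Big(y(q_e)-y\big(\Prb[e\in U+W]\big)\Big).
\end{equation}

\paragraph{A Worst Counterexample.}
Suppose that $D$ takes a negative value $D_0$. Taking $W=\spn\{e\}$ in~\eqref{eq:contract} gives $D\ge q_e-\Gamma$. On the closed set $\{D\le D_0\}$ we therefore have $q_e\le\Gamma+D_0<\Gamma$ for every $e$. There each $y(q_e)$ is bounded away from zero, so $\mu$ is bounded. It follows that $D$ has a global minimizer $(a,\mu)$, at which $D<0$ and all $q_e<\Gamma$.

Let $S=\{e:\mu_e>0\}$, which is nonempty because $D<0$. The derivative of $\E[\dim\hat U]$ in $\mu_e$ is $1-\hat q_e$. Optimality in $\mu$ therefore gives
\begin{equation}\label{eq:focmu}
\hat q_e\ge x(q_e)\ \text{ for every nonzero }e\in V,\quad\text{with equality for }e\in S.
\end{equation}
For $e\in S$ we have $\hat q_e>0$, and hence $q_e\in(0,\Gamma)$. Put $\omega_e=\mu_e/\lambda(q_e)$.

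In particular $a\ne0$. Fix a vector $b$ with $a_b>0$, and note that $a_b\le q_b<1$. Let
\[
v=q_b,\qquad P_e=\Prb\big[e\notin U,\ e\in U+\spn\{b\}\big].
\]
The derivatives of $\E[\dim U]$ and of $q_e$ in $a_b$ are $(1-v)/(1-a_b)$ and $P_e/(1-a_b)$. Since $y'=-1/(\Gamma\lambda)$, optimality in $a_b$ gives
\begin{equation}\label{eq:foca}
\sum_{e\in S}\omega_eP_e=1-v .
\end{equation}

\paragraph{Choosing the Subspace.}
We contract $b$, together with some of the vectors whose spanning probability it pushes above $\Gamma$.

Let each $e\in S$ arrive at an independent exponential time of rate $\mu_e$. Let $I$ consist of the vectors that arrive before time $1$ and are not spanned by earlier arrivals. Then $I$ is linearly independent. By~\eqref{eq:ifra} and~\eqref{eq:focmu},
\[
\Prb[e\in I]=\mu_e\int_0^1\Prb\big[e\notin\spn R(1-e^{-t\mu})\big]\dd t\ge\mu_e\int_0^1y(q_e)^t\dd t=\omega_e\,x(q_e).
\]

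If $b\in\spn I$, let $C\subseteq I$ be the subset that sums to $b$. Harris' inequality gives $v\ge\prod_{e\in C}q_e$. The function $\phi(q)=\frac{1-q}{1+q}=\tanh(\frac12\ln\frac1q)$ is decreasing and satisfies $\phi(qq')\le\phi(q)+\phi(q')$. Hence $\sum_{e\in C}\phi(q_e)\ge\phi(v)$. In this case, delete from $I$ one element of $C$, chosen with probability proportional to $\phi(q_e)$. In either case, an element $e$ of $I$ survives with conditional probability at least
\[
\Big(1-\frac{\phi(q_e)}{\phi(v)}\Big)_+=\frac{2(q_e-v)_+}{(1+q_e)(1-v)} .
\]

Let $I'$ be the set of survivors with $q_e+P_e>\Gamma$. Then $b\notin\spn I'$, and we set $W=\spn(I'\cup\{b\})$. For any subspace $X$, writing $X'=X+\spn\{b\}$, we have
\[
\dim(X\cap W)=\dim(X'\cap W)-1+\mathbf 1[b\in X].
\]
Consequently,
\[
\mathbf 1[b\in X]+|I'\cap X'|\ \le\ \dim(X\cap W)\ \le\ \mathbf 1[b\in X]+|I'| .
\]
For each outcome of $I'$, use the lower bound for $U$ and the upper bound for $\hat U$ in~\eqref{eq:contract}. Since $\Prb[e\in U+W]\ge q_e+P_e$, we get
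\[
D\ge v-\Gamma\hat q_b+\sum_{e\in I'}(q_e+P_e-\Gamma)+\Gamma\sum_{e\in S}\mu_e\big(y(q_e)-y(q_e+P_e)\big).
\]
Average over $I'$, and use~\eqref{eq:foca} to distribute the term $v-\Gamma\hat q_b$. This yields
\begin{equation}\label{eq:average}
D\ \ge\sum_{e\in S:\,P_e>0}\frac{\omega_eP_e}{1-v}\,\Big(B(q_e,P_e,v)-\Gamma\hat q_b\Big).
\end{equation}

\paragraph{The Third Point of a Line.}
We show that every term of~\eqref{eq:average} is nonnegative.

If $e=b$, then $P_e=1-v$. By~\eqref{eq:y} and~\eqref{eq:focmu},
\[
B(v,1-v,v)=v+\Gamma\lambda(v)y(v)=\Gamma x(v)=\Gamma\hat q_b .
\]

If $e\ne b$, let $e'=e+b$ and $t=P_e/(1-q_e)$. Over $\mathbb F_2$ we have $P_e=\Prb[e\notin U,\ e'\in U]$. Moreover, a subspace that contains two of $e,b,e'$ contains the third. Three applications of Harris' inequality give
\[
t\le q_{e'}<\Gamma,\qquad v\ge q_eq_{e'}\ge q_et,\qquad\hat q_e\ge\hat q_b\,\hat q_{e'} .
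\]
By~\eqref{eq:focmu}, $\hat q_e=x(q_e)$ and $\hat q_{e'}\ge x(q_{e'})\ge x(t)$. Therefore $\hat q_b\le\min\{1,x(q_e)/x(t)\}$. Claim~\ref{clm:scalar} now gives $B(q_e,P_e,v)\ge\Gamma\hat q_b$.

Thus $D\ge0$, a contradiction. This proves Lemma~\ref{lem:main}. \qed

\appendix

\section{Informal Arguments}

This appendix is motivation only, and no proof depends on it.

Consider selecting one of many i.i.d.\ items. Suppose that the number of values above $\tau$ is Poisson with mean $\lambda$, and let $y=e^{-\lambda}$. The algorithm of~\cite{PT22} stops before its threshold falls to $\tau$ with probability $\Gamma(1-y+y\ln y)$. It reaches a given item at a threshold below $\tau$ with probability $\Gamma y$. Equation~\eqref{eq:y} expresses the second quantity in terms of the first. The resulting rule mentions only the probability that the item is blocked, so it makes sense in any matroid. Lemma~\ref{lem:main} says that the rule still collects enough value.

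In the proof of that lemma, contracting $b$ costs the prophet $\hat q_b$, so we need an upper bound on $\hat q_b$. If $b$ strongly affects whether the algorithm spans $e$, then the algorithm often spans $e+b$. In a worst counterexample the prophet must then often span $e+b$ too. If the prophet also spanned $b$ too often, it would span $e$ more often than~\eqref{eq:focmu} allows. Over a larger field the effect of $b$ on $e$ can be spread over many points of the line through them, and this step breaks down.

\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Inequality~\eqref{eq:ifra}}

We use induction on the number of elements. Fix an element $i$ and let $\pi=e^{-\mu_i}$. Let $A_0\ge A_1$ be the probabilities of $\mathcal A$ under $R(1-e^{-\mu})$, given that $i$ is absent and present respectively. By induction, the left side of~\eqref{eq:ifra} is at least $\pi^tA_0^t+(1-\pi^t)A_1^t$. Concavity of $u\mapsto u^t$ gives
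\[
(\pi A_0)^t-(\pi A_1)^t\ge\big(\pi A_0+(1-\pi)A_1\big)^t-A_1^t,
\]
which completes the step. \qed

\subsection{Proof of Claim~\ref{clm:scalar}}

Write $y,x,\lambda$ for the values at $q$, and set
\begin{gather*}
\eta=1-\Gamma\in[0.25,0.28],\qquad G=1-q,\qquad c=q/\Gamma=1-(1+\lambda)y,\qquad k=\frac{2x}{1+q},\\
z=x(t),\qquad L=\min\{1,x/z\},\qquad t_0=\frac{\Gamma-q}{G}=\frac{\Gamma(1+\lambda)y}{G},\qquad\sigma_0=\frac\lambda{1+\lambda}.
\end{gather*}
With $P=tG$ and $B=B(q,P,v)$, we must show that $B\ge\Gamma L$. Note that $q+P\le\Gamma$ if and only if $t\le t_0$. Also $t_0=1-\eta/G$, so
\begin{equation}\label{eq:order}
\min\{q,t_0\}\le1-\sqrt\eta\le\max\{q,t_0\},\qquad\text{where}\quad0.47\le1-\sqrt\eta\le0.5 .
\end{equation}

\paragraph{Basic Estimates.}
First, $c\le0.3\lambda$. Indeed, $c/\lambda$ vanishes as $\lambda\to0$ and as $\lambda\to\infty$. At its maximum, $e^\lambda=1+\lambda+\lambda^2$ and $c/\lambda=\lambda e^{-\lambda}$. The first equation forces $\lambda>1.79$, and then $\lambda e^{-\lambda}<0.3$.

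Since $x=(\lambda+c)/(1+\lambda)$, it follows that
\begin{equation}\label{eq:b1}
\lambda\ge\tfrac{10}3c\ge\tfrac{40}9q,\qquad\sigma_0\ge\tfrac{10}{13}x\ge\Gamma x .
\end{equation}
The same two facts, applied at $t$ in place of $q$, give
\begin{equation}\label{eq:b2}
z\ge\frac{13t}{3\Gamma+10t},\qquad\text{and hence}\qquad tL\le x\cdot\frac{3\Gamma+10t}{13}\le\Gamma x .
\end{equation}
From $q\le\frac34(x-\lambda y)$ we get $2x-1-q\ge\frac14\big(1-(5-3\lambda)y\big)$ and $14x-8-8q\ge(6\lambda-8)y$. Thus
\begin{equation}\label{eq:k}
k\ge1\ \text{ if }\lambda\ge1,\qquad k\ge\tfrac87\ \text{ if }\lambda\ge\tfrac43 .
\end{equation}

For $t\le t_0$, write $\lambda(q+P)=\lambda+d$ with $d\in(0,\infty]$. Put $w=1-e^{-d}$ and $\kappa=1-\frac d{e^d-1}\in(0,1]$. Then $y-y(q+P)=yw$ and $P=\Gamma yw(\lambda+\kappa)$. So
\begin{equation}\label{eq:low}
B=v+(1-v)\sigma,\quad\text{where }\sigma=\frac\lambda{\lambda+\kappa}\qquad(t\le t_0).
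\end{equation}
For $t\ge t_0$ we have $y(q+P)=0$, and
\begin{equation}\label{eq:high}
tB=t_0\big(v+(1-v)\sigma_0\big)+(t-t_0)\big(v+k(q-v)_+\big)\qquad(t\ge t_0).
\end{equation}

\paragraph{Case 1: $t\le\min\{q,t_0\}$.}
We show that $B\ge\Gamma$. By~\eqref{eq:low} and $v\ge qt$, it suffices to prove
\begin{equation}\label{eq:case1}
\kappa(\Gamma-qt)\le\eta\lambda .
\end{equation}
This holds whenever $\kappa\le\lambda/3$, and in particular for $\lambda\ge3$. The inequality $\tanh(d/2)\le d/2$ is equivalent to $w\ge2\kappa/(1+\kappa)$. Therefore
\begin{equation}\label{eq:tG}
tG\ge2\Gamma y\kappa\cdot\frac{\lambda+\kappa}{1+\kappa}.
\end{equation}

Suppose $\lambda\le1$. The last fraction is at least $\lambda$, and $t\le\Gamma c$, so
\[
\kappa\le\frac\lambda2\cdot G\cdot\frac{e^\lambda-1-\lambda}{\lambda^2}.
\]
The final factor is increasing in $\lambda$. It is below $2/3$ for $\lambda\le0.8$. For $\lambda\in[0.8,1]$ it is below $0.72$, and $G<0.87$. In both ranges $\kappa\le\lambda/3$.

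Suppose $1\le\lambda\le3$. The fraction in~\eqref{eq:tG} is at least $(1+\lambda)/2$, so $\kappa\le t/t_0$. Here $c<0.81$, so $2q^2\le\Gamma$ and $t(\Gamma-qt)$ is increasing on $[0,q]$. Thus
\[
\kappa(\Gamma-qt)\le\frac{q(\Gamma-q^2)}{t_0}=q\Big[1+\frac q{\Gamma-q}\Big(\eta-\tfrac14+\big(q-\tfrac12\big)^2\Big)\Big].
\]
We have $\frac q{\Gamma-q}=\frac c{1-c}\le4.3$. The quantity $\frac{q(q-1/2)^2}{\Gamma-q}$ is at most $q(\frac12-q)\le\frac1{16}$ if $q\le\frac12$, and at most $4.3\cdot0.11^2$ otherwise. Both bounds are below $\frac19$. The bracket is therefore at most $\frac{10}9+4.3(\eta-\frac14)\le\frac{40}9\eta$, and~\eqref{eq:case1} follows from~\eqref{eq:b1}.

\paragraph{Case 2: $q\le t\le t_0$.}
Here $v\ge q^2$ and $L=x/z\le1$. By~\eqref{eq:low}, it suffices to prove
\begin{equation}\label{eq:case2}
(1-q^2)\,\sigma z\ge x(\Gamma-q^2).
\end{equation}
For fixed $q$, the derivative of $\ln w$ with respect to $\ln t$ is $(\lambda+\kappa)/(\lambda+d)$. This decreases in $d$, because $\kappa$ is concave in $d$ with $\kappa(0)=0$ and $\kappa'(0)=\frac12$. So $\ln w$ is concave in $\ln t$. The same computation with $q=0$ shows that $\ln z$ is concave in $\ln t$. Since $\sigma$ is proportional to $w/t$, the function $\ln(\sigma z)$ is concave in $\ln t$. We need only check the endpoints.

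At $t=q$, inequality~\eqref{eq:case2} is~\eqref{eq:case1}. At $t=t_0$ we have $\sigma=\sigma_0\ge\frac{10}{13}x$. Also $\Gamma-t_0=q\eta/G$, so~\eqref{eq:order} and~\eqref{eq:b2} give
\[
1-z\le\frac{3q\eta}{G(3\Gamma+10t_0)}\le\frac q{8G}.
\]
Now~\eqref{eq:case2} follows from
\[
\tfrac{10}{13}(1+q)\big(1-\tfrac98q\big)-\big(\tfrac34-q^2\big)=\frac{2-10q+14q^2}{104}>0 .
\]

\paragraph{Case 3: $q\le t_0\le t$.}
By~\eqref{eq:b1},
\begin{equation}\label{eq:b0}
qt_0+(1-qt_0)\sigma_0=x\cdot\frac{\lambda+\Gamma t_0c}{\lambda+c}\ge x\cdot\frac{10+3\Gamma t_0}{13}.
\end{equation}

Suppose $\lambda\le1$. Then $c\le0.3$, so $t_0/\Gamma=\frac{1-c}{1-\Gamma c}\ge0.89$ and $t_0\ge0.64$. By~\eqref{eq:high}, \eqref{eq:b0} and~\eqref{eq:b2},
\[
tB\ge0.89\,\Gamma\cdot0.87\,x\ge\Gamma^2x\ge\Gamma tL .
\]

Suppose $\lambda\ge1$. Then $k\ge1$, so $tB$ is at least the affine function
\begin{align}
A(t)&=t_0\big(qt+(1-qt)\sigma_0\big)+(t-t_0)q\notag\\
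&=\Gamma t+\frac{\Gamma y}G\Big((1+\lambda)G(1-t)-(1-qt)\Big).\label{eq:A}
\end{align}
By~\eqref{eq:b2}, it suffices to check $A(t)\ge\Gamma x(3\Gamma+10t)/13$ at $t=t_0$ and at $t=\Gamma$.
\begin{itemize}
\item At $t=t_0$, by~\eqref{eq:b0} we need $10+3\Gamma t_0\ge\Gamma(10+3\Gamma/t_0)$. By~\eqref{eq:order}, $t_0\ge0.47$ and $\Gamma/t_0\le1+\sqrt\eta\le1.53$. So the left side exceeds $11$ and the right side is below $11$.
\item At $t=\Gamma$, we have $A(\Gamma)-\Gamma^2x=\Gamma y\eta\,(\lambda-q/G)$. This is nonnegative by~\eqref{eq:b1}, since $G\ge\frac12$.
\end{itemize}

\paragraph{Case 4: $t_0<\min\{q,t\}$.}
Now $q\ge0.47$ and $\lambda>2$. By~\eqref{eq:k}, replacing $k$ by $\frac87$ in~\eqref{eq:high} gives a lower bound on $tB$. This bound is affine in $v$ on $[qt,q]$ and increasing for $v\ge q$. So we need only consider $v=q$ and $v=qt$.

At $v=q$ the bound equals $\Gamma\big(ct+(1-c)\sigma_0\big)\ge\Gamma\min\{t,\sigma_0\}$. This is at least $\Gamma tL$, by~\eqref{eq:b1} and~\eqref{eq:b2}.

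At $v=qt$ the bound is the concave function
\[
\psi(t)=A(t)+\tfrac17\,q\,(1-t)(t-t_0),
\]
with $A$ as in~\eqref{eq:A}. The function $x/z$ is convex in $t$, and it equals $1$ at $t=q$ and $x$ at $t=\Gamma$. Bounding it by its chord gives $L\le1-\frac{t-q}{\Gamma(1+\lambda)}$ for $t\ge q$. Hence
\[
tL\le\ell(t):=t-\frac{c\,(t-q)_+}{1+\lambda}.
\]
It remains to check $\psi\ge\Gamma\ell$ at the three points $t_0$, $\Gamma$ and $q$.
\begin{itemize}
\item At $t=t_0$, this is Case 1.
\item At $t=\Gamma$, we have $\ell(\Gamma)=\Gamma-qy$. By~\eqref{eq:A}, it suffices that $\eta\big((1+\lambda)G-q\big)\ge G^2$. Given $\eta\ge\frac14$ and~\eqref{eq:b1}, this follows from $(1-q)(\frac{76}9q-3)\ge q$. The last inequality holds at $q=0.47$ and $q=0.75$, and so in between by concavity.
\item At $t=q$, by~\eqref{eq:A} and~\eqref{eq:b1},
\[
\frac{\psi(q)-\Gamma q}{\Gamma yq}=\frac{\lambda G}q-2+\frac{1+\lambda}7\Big(\frac q{t_0}-1\Big)\ge\frac{40}9(0.55-q)+\frac{1+\lambda}7\Big(\frac q{t_0}-1\Big).
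\]
This is nonnegative if $q\le0.55$. Otherwise put $u=q-\frac12\in(0.05,0.25)$. Then $1+\lambda\ge\frac{31}9$ and
\[
\frac q{t_0}-1=\frac{\eta-G^2}{G-\eta}\ge\frac{1/4-G^2}{G-1/4}\ge\frac{3u/4}{1/4-u}.
\]
So it suffices that $0.083\,u\ge(u-0.05)(0.25-u)$, that is, $u^2-0.217u+0.0125\ge0$. This holds because the discriminant is negative.
\end{itemize}
The four cases cover all $q,t\in(0,\Gamma)$, which proves the claim. \qed

\end{document}
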